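\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Sp}{\Omega^{\mathrm{Spin}}}

\begin{document}

\begin{center}
{\bf On the topology of manifolds admitting Morse--Smale diffeomorphisms with given numbers of periodic points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask which numbers of periodic points of each Morse index can occur for a Morse--Smale diffeomorphism of a given closed manifold. For gradient-like flows, by a theorem of S.~Smale, they are the numbers of critical points of Morse functions. A diffeomorphism need not have an energy function. Nevertheless, O.~Pochinka and E.~Talanova proved that four fixed points of distinct indices on an orientable 3-manifold force a lens space, just as they do for a flow. We show that in general the answers for flows and for diffeomorphisms differ. We construct a closed 5-manifold which carries a Morse--Smale diffeomorphism with eight periodic points, although every Morse function on it has at least ten critical points. We also answer the question in every dimension $n\geqslant5$, with no assumption on separatrices or heteroclinic intersections: given numbers occur exactly when the manifold is built from that many handles and one $h$-cobordism. The answer depends only on the homotopy type of the manifold.
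\end{abstract}

\section{Formulation of results}

The non-wandering set of a Morse--Smale diffeomorphism $f$ of a closed $n$-manifold $M$ consists of finitely many hyperbolic periodic points. Its simplest invariant is the {\it type} $c=(c_0,\dots,c_n)$, where $c_i$ is the number of periodic points of {\it Morse index} $i$, that is, with $i$-dimensional unstable manifold. What does the type tell us about $M$?

For gradient-like flows this was settled by S.~Smale \cite{Sm61}. Such a flow has an energy function, so the types of gradient-like flows on $M$ are the types of Morse functions, or equivalently of handle decompositions. Denote their set by $\mathcal F(M)$, and denote by $\mathcal D(M)$ the set of types of Morse--Smale diffeomorphisms of $M$. Time-one maps give $\mathcal F(M)\subset\mathcal D(M)$, and all types in $\mathcal D(M)$ satisfy the Morse inequalities \cite{Sm60}.

The argument for flows is not available for diffeomorphisms. D.~Pixton \cite{Pix} constructed energy functions on surfaces, but found a diffeomorphism of the 3-sphere, with wildly embedded separatrices, that has none. In dimension three, diffeomorphisms were shown to impose the same restrictions on the manifold as flows in several cases: by C.~Bonatti, V.~Grines, V.~Medvedev and E.~P\'ecou \cite{BGMP} when there are no heteroclinic curves, by V.~Grines, E.~Zhuzhoma and V.~Medvedev \cite{GZM} for gradient-like diffeomorphisms with tame frames of separatrices, and by O.~Pochinka and E.~Talanova \cite{PT} for the type $(1,1,1,1)$ with arbitrary separatrices. The last paper asks how far this agreement extends in dimension three. In higher dimensions the ambient manifold has been described under restrictions on the heteroclinic intersections or on the number of saddles \cite{GMZ,MZ}.

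Our first result is that the agreement does not hold in all dimensions. Let $M_0$ be the mapping torus of the diffeomorphism $(z,x)\mapsto(\bar z,r(x))$ of $S^1\times S^3$, where $r$ is a reflection. It is an orientable 5-manifold and an $S^3$-bundle over the Klein bottle. It has a Morse function with eight critical points.

\begin{theorem}\label{T1}
There is a closed smooth 5-manifold $M$, homeomorphic to $M_0$, with the following properties:
\begin{enumerate}
\item $M$ admits a gradient-like diffeomorphism, isotopic to the identity, whose non-wandering set consists of eight fixed points;
\item every Morse function on $M$ has at least ten critical points.
\end{enumerate}
\end{theorem}

Thus the {\it Morse number}, the least number of critical points of a Morse function, is not a lower bound for the number of periodic points of a Morse--Smale diffeomorphism. We know of no earlier example of this kind. Pixton's obstruction concerns a particular diffeomorphism, while here the obstruction lies in the manifold. No Morse--Smale diffeomorphism of $M$ with eight periodic points has an energy function, and every gradient-like flow on $M$ has at least ten equilibria. The theorem also shows that the Morse number of a closed 5-manifold is not a topological invariant. (Hamiltonian diffeomorphisms with fewer fixed points than the Morse number were recently constructed in \cite{OAI}. They preserve volume and so are never Morse--Smale.)

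The main general result determines $\mathcal D(M)$ in all dimensions from five on.

\begin{theorem}\label{T2}
For a closed connected smooth manifold $M$ of dimension $n\geqslant5$ the following are equivalent:
\begin{enumerate}
\item $M$ admits a Morse--Smale diffeomorphism of type $c$;
\item $M$ admits a gradient-like diffeomorphism of type $c$ which is isotopic to the identity and all of whose periodic points are fixed;
\item $M=U\cup W\cup U'$, where $U$ is a handlebody with $c_i$ handles of index $i$ for $0\leqslant i\leqslant n-3$, $U'$ is a disjoint handlebody with $c_{n-i}$ handles of index $i$ for $0\leqslant i\leqslant2$, and $W$ is an $h$-cobordism between $\partial U$ and $\partial U'$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
For $n\geqslant5$ the set $\mathcal D(M)$ depends only on the homotopy type of $M$. If $n\geqslant6$ and the Whitehead group $\Wh(\pi_1(M))$ is zero, then $\mathcal D(M)=\mathcal F(M)$.
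\end{theorem}

The manifold of Theorem \ref{T1} has zero Whitehead group, so the bound $n\geqslant6$ cannot be lowered to five. We do not decide whether $\mathcal D(M)=\mathcal F(M)$ in dimension four, or for $n\geqslant 6$ when the Whitehead group is not zero.

The proofs use the following earlier ideas. The filtration by stable manifolds is Smale's \cite{Sm60}, and dual attractors and repellers come from \cite{GZMP}. Cells are turned into handles as in C.~T.~C.~Wall's theory of thickenings \cite{W66}; for Morse functions in dimensions at least six compare \cite{Haj,Shk,MTW}. A diffeomorphism can cross a non-trivial $h$-cobordism without acquiring periodic points because of J.~Stallings' invertibility theorem \cite{Sta}. For Theorem \ref{T1} we show that a Morse function with eight critical points would make $M$ fibre smoothly over the circle, and we exclude this by means of the invariant of T.~Mrowka, D.~Ruberman and N.~Saveliev \cite{MRS}. The manifold is obtained by inserting a K3 surface, in the spirit of M.~Kreck's exotic non-orientable 4-manifolds \cite{Kre}. For earlier work on the fibring of 5-manifolds see \cite{Wei}.

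\section{Necessary definitions and facts}

\subsection{Topology}
Manifolds and diffeomorphisms are $C^\infty$, and $M$ is a closed connected $n$-manifold, not necessarily orientable. A {\it handlebody} is a compact manifold built from the empty set by attaching handles. If the handles of an $n$-dimensional handlebody $U$ have index at most $n-3$, then the dual handles have index at least 3, so $\partial U\to U$ induces isomorphisms on $\pi_0$ and $\pi_1$.

\begin{proposition}[\cite{Sta}; see also \cite{HJ}, \S3]\label{inv}
Every smooth $h$-cobordism $(W;N,N')$ with $\dim W\geqslant5$ is invertible. That is, there is a cobordism $(W';N',N)$ such that $W\cup_{N'}W'\cong N\times[0,1]$ and $W'\cup_NW\cong N'\times[0,1]$, relative to the initial ends.
\end{proposition}

\begin{proposition}[\cite{W71}]\label{elim}
Let $(V;N,N')$ be a compact cobordism of dimension $n\geqslant6$. If $(V,N)$ is $k$-connected and $k\leqslant n-4$, then $V$ has a handle decomposition on $N$ with no handles of index at most $k$.
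\end{proposition}

Put $\Lambda=\Z[\pi_1(M)]$. For a space $S$ with a map to $M$, let $C(S)$ be the chain complex of the cover of $S$ induced by the universal cover of $M$. For CW complexes we may use cellular chains. Cohomology is taken with local coefficients $\Lambda$, twisted by the orientation character of $M$, and $C^{n-*}(S)$ is the cochain complex regraded so that its degree $k$ part consists of $(n-k)$-cochains. The relative complexes of a map are those of its mapping cylinder. Cap product with a fundamental cycle gives the Poincar\'e duality map $\delta:C^{n-*}(M)\to C(M)$.

A {\it quasi-isomorphism} is a chain map inducing an isomorphism in homology. A chain map defined on a finite free complex lifts through any quasi-isomorphism, uniquely up to chain homotopy. The next statement is Alexander--Lefschetz duality; $\check H$ denotes \v Cech cohomology.

\begin{proposition}[see \cite{Spa}]\label{dual}
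Let $M=O\cup O'$ be an open cover, and choose a fundamental cycle each of whose simplices lies in $O$ or in $O'$. Then $\delta$ restricts to a chain map $C^{n-*}(M,O')\to C(O)$. This is a quasi-isomorphism if the restriction $H^*(O')\to\check H^*(M\setminus O)$ is an isomorphism.
\end{proposition}

\subsection{Morse--Smale diffeomorphisms}
A diffeomorphism is {\it Morse--Smale} if its non-wandering set consists of finitely many hyperbolic periodic points whose stable and unstable manifolds $W^s_p$, $W^u_p$ meet transversally. Write $q_p=\dim W^u_p$. The diffeomorphism is {\it gradient-like} if moreover
\begin{equation}\label{gl}
p\neq p',\quad W^u_p\cap W^s_{p'}\neq\emptyset\quad\Longrightarrow\quad q_p>q_{p'}.
\end{equation}

\begin{proposition}[\cite{Sm60,GMP}]\label{filt}
Let $f$ be a Morse--Smale diffeomorphism whose periodic points are all fixed. Then $W^u_p$ and $W^s_p$ are smooth submanifolds diffeomorphic to $\R^{q_p}$ and $\R^{n-q_p}$, and they meet only at $p$. The stable manifolds partition $M$, and so do the unstable ones. The fixed points can be numbered $p_1,\dots,p_l$ so that their indices do not decrease and $W^u_{p_j}\cap W^s_{p_i}=\emptyset$ for $j<i$. The sets $\bigcup_{i\leqslant j}W^s_{p_i}$ and $\bigcup_{i\geqslant j}W^u_{p_i}$ are then open.
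\end{proposition}

\begin{proposition}[see \cite{Sm67,Shub}]\label{KS}
Suppose that the chain recurrent set of a diffeomorphism $f$ consists of finitely many hyperbolic fixed points satisfying \eqref{gl}. Then arbitrarily close to $f$ there is a gradient-like diffeomorphism of the same type, all of whose periodic points are fixed.
\end{proposition}

Indeed, $f$ is $\Omega$-stable, so any close Kupka--Smale approximation is Morse--Smale of the same type. Every ordering of the fixed points of $f$ by non-decreasing index is realized by a filtration by trapping regions. These regions persist under perturbation, and hence so does \eqref{gl}.

\subsection{The Klein bottle group}
Let $\iota(z)=\bar z$ for $z\in S^1$, let $K$ be the mapping torus of $\iota$, and let $j:S^1\to K$ be the inclusion of a fibre. Then $K$ is the Klein bottle and
$$\pi=\pi_1(K)=\langle a,b\mid bab^{-1}a\rangle,$$
where $a$ is the class of the fibre. The projection $K\to S^1$ induces the homomorphism $\theta:\pi\to\Z$ with $\theta(a)=0$, $\theta(b)=1$. It generates $\operatorname{Hom}(\pi,\Z)$. In $H_1(K;\Z)$ we have $2a=0$.

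\begin{proposition}[\cite{Mag}]\label{magnus}
If two elements of a free group have the same normal closure, then one is conjugate to the other or to its inverse.
\end{proposition}

The surgery groups below have trivial orientation character.

\begin{proposition}[\cite{FH,Sha,Ran}]\label{L}
One has $\Wh(\pi)=0$, $L_6(\Z[\Z])\cong L_6(\Z)$ and $L_5(\Z[\Z])\cong L_4(\Z)\cong\Z$. The last isomorphism is one eighth of the codimension one signature. There is an exact sequence
$$\cdots\to L_k(\Z[\Z])\xrightarrow{1-\iota_*}L_k(\Z[\Z])\xrightarrow{j_*}L_k(\Z[\pi])\to L_{k-1}(\Z[\Z])\xrightarrow{1-\iota_*}\cdots$$
\end{proposition}

The map $\iota$ reverses the coorientation of a point of $S^1$, so $\iota_*=-1$ on $L_5(\Z[\Z])$. Therefore
\begin{equation}\label{Leq}
j_*(2)=0\in L_5(\Z[\pi]),\qquad L_6(\Z)\to L_6(\Z[\pi])\ \text{ is onto}.
\end{equation}

Recall that $\Sp_3=\Sp_5=0$, and that $\frac1{16}\sign:\Sp_4\to\Z$ is an isomorphism. Hence $\Sp_4(S^1)$ is detected by the signature. Likewise there is an isomorphism $s:\Sp_5(S^1)\to\Z$, equal to $\frac1{16}$ of the signature of the preimage of a regular value. Again $\iota_*=-1$, and the Wang sequence of $K$ gives, for $x\in\Sp_5(S^1)$,
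\begin{equation}\label{bord}
j_*x=0\ \text{ in }\Sp_5(K)\quad\Longleftrightarrow\quad s(x)\text{ is even}.
\end{equation}

\subsection{The Rohlin invariant of a homology $S^1\times S^3$}
Let $F$ be a closed oriented smooth 4-manifold with the integral homology of $S^1\times S^3$, and let $\gamma$ generate $H^1(F;\Z)$. Take a connected hypersurface $\Sigma$ dual to $\gamma$, with spin structure induced from $F$, and a compact spin manifold $Z$ with $\partial Z=\Sigma$. A lift of $\Sigma$ cuts the infinite cyclic cover $\tilde F$ into halves $\tilde F_-$ and $\tilde F_+$.

\begin{proposition}[\cite{MRS}, Theorem A and \S\S2--4]\label{mrs}
For a generic metric and perturbation on $F$, the perturbed Dirac operator $D^+$ is invertible on $\tilde F$ and Fredholm on $Z\cup\tilde F_+$. The number
$$\lambda_{SW}(F,\gamma)=\#\mathcal M-\operatorname{ind}_{\mathbb C}D^+(Z\cup\tilde F_+)-\tfrac18\sign Z$$
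depends only on $(F,\gamma)$. Here $\#\mathcal M$ is the count of points of the Seiberg--Witten moduli space, with signs determined by the homology orientation $\gamma$. Moreover $\lambda_{SW}(F,\gamma)\equiv\frac18\sign Z\pmod2$.
\end{proposition}

The following consequence is an analogue of Casson's theorem on homology spheres with an orientation-reversing diffeomorphism.

\begin{lemma}\label{rohlin}
If $F$ has an orientation-preserving diffeomorphism $\psi$ with $\psi^*\gamma=-\gamma$, then $\sign Z\equiv0\pmod{16}$.
\end{lemma}
\begin{proof}
Replace $\gamma$ by $-\gamma$, keeping the metric and the perturbation. The moduli space is unchanged but its orientation is reversed, so $\#\mathcal M$ changes sign. The manifolds $Z$ and $Z\cup\tilde F_+$ may be replaced by $-Z$ and $\tilde F_-\cup(-Z)$. The excision principle for the index, used in the same way in \cite{MRS}, gives
$$\operatorname{ind}D^+(Z\cup\tilde F_+)+\operatorname{ind}D^+(\tilde F_-\cup-Z)=\operatorname{ind}D^+(Z\cup-Z)+\operatorname{ind}D^+(\tilde F).$$
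The first term on the right vanishes because a double has signature zero, and the second because the operator is invertible. So all three terms of $\lambda_{SW}$ change sign, and $\lambda_{SW}(F,-\gamma)=-\lambda_{SW}(F,\gamma)$. On the other hand $\psi$ identifies $(F,\gamma)$ with $(F,-\gamma)$. Hence $\lambda_{SW}(F,\gamma)=0$.
\end{proof}

\section{Dynamics of Morse--Smale diffeomorphisms and dual pairs}

In this section and the next, $n\geqslant5$. We begin by extracting from a diffeomorphism an object which belongs to homotopy theory alone.

Let $g:X\to M$ and $g':Y\to M$ be maps of finite connected CW complexes, both inducing isomorphisms of fundamental groups. We call $(g,g')$ a {\it dual pair} if there is a quasi-isomorphism $e:C(X)\to C^{n-*}(M,Y)$ such that the composite
$$C(X)\xrightarrow{\ e\ }C^{n-*}(M,Y)\longrightarrow C^{n-*}(M)\xrightarrow{\ \delta\ }C(M)$$
is chain homotopic to $g_*$. The pair has {\it type} $c$ if $X$ has $c_i$ cells of dimension $i$ for $i\leqslant n-3$, $Y$ has $c_{n-i}$ cells of dimension $i$ for $i\leqslant2$, and there are no other cells.

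A homotopy equivalence $h:M\to M_1$ of closed manifolds preserves the orientation character and, up to sign, the fundamental class. So if $(g,g')$ is a dual pair of type $c$ in $M$, then $(hg,hg')$ is a dual pair of type $c$ in $M_1$.

\begin{lemma}\label{dyn}
If $M$ admits a Morse--Smale diffeomorphism of type $c$, then $M$ has a dual pair of type $c$.
\end{lemma}
\begin{proof}
Passing to an iterate does not change the type, so we assume that all periodic points are fixed. Number them as in Proposition \ref{filt}, write $q_j=q_{p_j}$, and put
$$O_j=\bigcup_{i\leqslant j}W^s_{p_i},\qquad O'_j=\bigcup_{i\geqslant j}W^u_{p_i},\qquad R_j=M\setminus O_{j-1}=\bigcup_{i\geqslant j}W^s_{p_i}.$$
The set $R_j$ is compact. By the choice of numbering, $R_j\subset O'_j$ and $R_j\cap W^u_{p_j}=\{p_j\}$. Let $m=c_0+\dots+c_{n-3}$, $O=O_m$ and $O'=O'_{m+1}$. Then $M=O\cup O'$.

1. The contractible submanifold $W^s_{p_j}=O_j\setminus O_{j-1}$ has codimension $q_j$ and is a closed subset of $O_j$. It therefore has a tubular neighborhood in $O_j$, which is trivial. It follows that, up to homotopy, $O_j$ is obtained from $O_{j-1}$ by attaching one $q_j$-cell, namely a small transversal disk. In the same way $O'_j$ is obtained from $O'_{j+1}$ by attaching an $(n-q_j)$-cell, for which we take a small disk $D_j\subset W^s_{p_j}$ centred at $p_j$.

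Thus there are homotopy equivalences $X\to O$ and $Y\to O'$, where $X$ and $Y$ are CW complexes with the required numbers of cells. The manifold $M$ is obtained from either of $O$, $O'$ by attaching cells of dimension at least 3. So $X$ and $Y$ are connected and have the fundamental group of $M$.

2. We show that $H^*(O'_j)\to\check H^*(R_j)$ is an isomorphism, by descending induction on $j$. For $j=l+1$ both sets are empty. For the inductive step consider the inclusions
$$(R_j,R_{j+1})\subset(R_j,R_j\setminus\Int D_j)\subset(O'_j,O'_{j+1}).$$
The \v Cech cohomology of a compact pair is the compactly supported cohomology of the difference. So these inclusions induce maps
$$H^*(O'_j,O'_{j+1})\longrightarrow H^*_c(\Int D_j)\longrightarrow H^*_c(W^s_{p_j}).$$
The first is an isomorphism because $D_j$ is the attached cell. The second is an isomorphism because $\Int D_j$ is an open ball in the Euclidean space $W^s_{p_j}$. The five lemma completes the step.

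3. Take $j=m+1$, so that $R_j=M\setminus O$. By Proposition \ref{dual}, $\delta$ restricts to a quasi-isomorphism $C^{n-*}(M,O')\to C(O)$. Lift $C(X)\to C(O)$ through it, and compose with the quasi-isomorphism $C^{n-*}(M,O')\to C^{n-*}(M,Y)$. This gives $e$.
\end{proof}

\section{Topology of the ambient manifold}

Here we prove Theorems \ref{T2} and \ref{T3}. A dual pair is first converted into a decomposition of $M$, and the decomposition is then converted into a diffeomorphism.

\subsection{From cells to handles}
The first lemma is a form of the embedding theorem in \cite{W66}. We give the proof because the numbers of handles matter.

\begin{lemma}\label{thick}
Let $P$ be a compact connected $n$-manifold, and let $g:X\to P$ be a map of a finite connected CW complex of dimension at most $n-3$. Suppose that $\dim X\leqslant2$ or that $g$ is a homotopy equivalence. Then $\Int P$ contains a handlebody $U$, with one $i$-handle for each $i$-cell of $X$, such that $g$ is homotopic in $P$ to a homotopy equivalence $X\to U$.
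\end{lemma}
\begin{proof}
Suppose that $g$ maps the $(k-1)$-skeleton of $X$ by a homotopy equivalence to a handlebody $U_{k-1}$ of the required kind. Put $V=P\setminus\Int U_{k-1}$. The $k$-cells give maps $(D^k,S^{k-1})\to(P,U_{k-1})$. It suffices to deform these maps to the cores of disjoint $k$-handles in $V$.

For $k\leqslant2$ we have $2k<n$. By general position the disks can be pushed off the $(k-1)$-dimensional spine of $U_{k-1}$, hence into $(V,\partial U_{k-1})$, and then made disjoint and embedded. Their tubular neighborhoods are the handles.

Let $3\leqslant k\leqslant n-3$. The spaces $\partial U_{k-1}$, $U_{k-1}$, $V$ and $P$ have the same fundamental group, and $(P,U_{k-1})$ is $(k-1)$-connected. By excision in the universal cover and the Hurewicz theorem, $(V,\partial U_{k-1})$ is $(k-1)$-connected and $\pi_k(V,\partial U_{k-1})\cong\pi_k(P,U_{k-1})$. By Proposition \ref{elim}, $V$ has a handle decomposition on $\partial U_{k-1}$ with no handles of index below $k$. The cores of its $k$-handles generate this module over the group ring. For each $k$-cell of $X$, introduce a cancelling pair of handles of indices $k$ and $k+1$. The new $k$-handle represents zero. Slide it over the old $k$-handles until it represents the class of the cell. The new $k$-handles are the required ones.
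\end{proof}

\begin{lemma}\label{dec}
If $M$ has a dual pair of type $c$, then $M$ has a decomposition as in Theorem \ref{T2}(3).
\end{lemma}
\begin{proof}
Apply Lemma \ref{thick} to $g':Y\to M$. We get a handlebody $U'\subset M$ and a homotopy equivalence $Y\to U'$. Put $P=M\setminus\Int U'$, with inclusion $i:P\to M$. Then $M$ is obtained from $P$ by attaching handles of index at least $n-2$. The spaces $\partial P$, $P$ and $M$ have the same fundamental group.

Apply Proposition \ref{dual} to $M\setminus U'$ and an open collar neighborhood of $U'$. Together with the definition of a dual pair, it gives a quasi-isomorphism $e':C(X)\to C(P)$ such that $i_*e'$ is chain homotopic to $g_*$.

We realize $e'$ by a map. Since $\dim X\leqslant n-3$, the map $g$ is homotopic to a map $\ell:X\to P$. Then $i_*(e'-\ell_*)$ is null-homotopic. By the exact sequence of the pair $(M,P)$, the difference $e'-\ell_*$ is chain homotopic to $\partial\circ d$, where $d:C(X)\to C(M,P)$ is a chain map of degree $+1$ and $\partial$ is the connecting map. The cellular complex $C(M,P)$ vanishes below degree $n-2$. Hence $d$ is just a homomorphism
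$$C_{n-3}(X)\to C_{n-2}(M,P).$$
It assigns to each $(n-3)$-cell of $X$ a $\Lambda$-linear combination of $(n-2)$-handles. Change $\ell$ on that cell by adding the same combination of the attaching spheres of these handles, regarded as an element of $\pi_{n-3}(P)$. The new map $X\to P$ induces $e'$ up to chain homotopy, and it still induces an isomorphism on $\pi_1$. By Whitehead's theorem it is a homotopy equivalence.

Now Lemma \ref{thick} gives a handlebody $U\subset\Int P$ with the required handles, whose inclusion in $P$ is a homotopy equivalence. Put $W=P\setminus\Int U$. By van Kampen's theorem both $\partial U$ and $\partial U'$ have the fundamental group of $W$. By excision $H_*(W,\partial U;\Lambda)=0$, and by duality $H_*(W,\partial U';\Lambda)=0$. So $W$ is an $h$-cobordism.
\end{proof}

\subsection{Construction of a diffeomorphism}

\begin{lemma}\label{real}
If $M$ has a decomposition as in Theorem \ref{T2}(3), then it admits a diffeomorphism as in Theorem \ref{T2}(2).
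\end{lemma}
\begin{proof}
Let $W'$ be the inverse of $W$ given by Proposition \ref{inv}. A closed collar of $\partial U'$ in $U'$ can be written as $W'\cup W''$, where $W''$ is a copy of $W$ and $W'$ is adjacent to $\partial U'$. Let $U'_0$ be the closure of the complement of this collar in $U'$, and put $\hat U=U\cup W\cup W'$. Since $W\cup W'$ is a product, $\hat U$ is $U$ with a collar added. Furthermore
$$U\cap U'=\emptyset,\qquad\hat U\cap U'_0=\emptyset,\qquad\Int\hat U\cup\Int U'=M.$$

The handle decompositions give two gradient-like Morse--Smale vector fields. The field $v_1$ on $U$ points inwards along the boundary and has $c_i$ zeros of Morse index $i$ for $i\leqslant n-3$. The field $v_2$ on $U'_0$ points outwards and has $c_i$ zeros of Morse index $i$ for $i\geqslant n-2$. Extend $v_1$ across the collar $\hat U\setminus U$, tangent to the collar lines, so that it has no new zeros in $\Int\hat U$ and vanishes to infinite order on $\partial\hat U$. Extend it by zero to $M$. Extend $v_2$ in the same way, using the collar $U'\setminus U'_0$. Let $\varphi_1^t$ and $\varphi_2^t$ be the resulting flows on $M$.

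The flow $\varphi_2^t$ fixes $M\setminus\Int U'$ and pushes the collar uniformly towards $\partial U'$. So for all large $t$ it carries $M\setminus\Int U'_0$ into one compact subset of $\Int\hat U$. For all large $t$ the flow $\varphi_1^t$ carries that compact set into $\Int U$. Fix such a $t$ and put $f=\varphi_1^t\circ\varphi_2^t$. Then
$$f(M\setminus\Int U'_0)\subset\Int U,\qquad f=\varphi_1^t\ \text{ on }U,\qquad f^{-1}=\varphi_2^{-t}\ \text{ on }U'_0.$$
Hence the chain recurrent set of $f$ consists of the zeros of $v_1$ in $U$ and the zeros of $v_2$ in $U'_0$. These are hyperbolic fixed points with the prescribed indices.

An orbit joining two fixed points of $U$, or two of $U'_0$, lies on a trajectory of the corresponding flow, so it lowers the index. Any other connecting orbit goes from $U'_0$ to $U$, and it lowers the index too. Thus \eqref{gl} holds. Since $f$ is isotopic to the identity, Proposition \ref{KS} finishes the proof.
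\end{proof}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
By Lemmas \ref{dyn}, \ref{dec} and \ref{real}, condition (1) implies the existence of a dual pair of type $c$, which implies (3), which implies (2). Clearly (2) implies (1). This proves Theorem \ref{T2}.

It also shows that $\mathcal D(M)$ is the set of types of dual pairs in $M$, and this set is a homotopy invariant. Finally, let $n\geqslant6$ and $\Wh(\pi_1(M))=0$. As $\pi_1(W)\cong\pi_1(M)$, the $s$-cobordism theorem shows that $W$ is a product. Then (3) is a handle decomposition of type $c$.
\end{proof}

\section{Construction of a 5-manifold with fewer periodic points than critical points}

This section proves Theorem \ref{T1}. The manifold $M_0$ bounds the mapping torus $B_0$ of $\iota\times r$ on $S^1\times D^4$. Let $\kappa_0:B_0\to K$ be the projection. The tangent bundle of $B_0$ is $L\oplus L\oplus\R^4$, where $L$ is pulled back from the M\"obius bundle over the base circle, so $B_0$ is parallelizable. Since $B_0$ is a $D^4$-bundle over a surface, every spin structure on $M_0$ extends to $B_0$.

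The manifold $M_0$ is also the double of a $D^3$-bundle $E$ over $K$. The manifold $E$ is a handlebody with one 0-handle, two 1-handles and one 2-handle. Therefore
\begin{equation}\label{type}
c^*=(1,2,1,1,2,1)\in\mathcal F(M_0).
\end{equation}
The bundle $M_0\to K$ has a section, so the entries of $c^*$ are also the mod 2 Betti numbers of $M_0$.

\subsection{An exotic smooth structure}

\begin{lemma}\label{exotic}
There are a closed smooth spin 5-manifold $M$ and a homeomorphism $h:M\to M_0$ such that $[M,\kappa_0h]\neq0$ in $\Sp_5(K)$.
\end{lemma}
\begin{proof}
Let $S$ be the K3 surface, and let $S_0$ be $S$ with an open ball removed. The manifold $S_0$ is parallelizable and has signature $-16$. Hence there is a degree one normal map $(S_0,\partial S_0)\to(D^4,S^3)$ which is a diffeomorphism on the boundary. Let $x\in\pi_4(G/O)$ be its normal invariant.

Choose a tubular neighborhood $S^1\times D^4\subset M_0$ of a circle representing $a$, and let $\tau:M_0\to S^4$ be its Pontryagin--Thom collapse. Replacing this neighborhood by $S^1\times S_0$ gives a degree one normal map
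$$M_1=(M_0\setminus(S^1\times\Int D^4))\cup(S^1\times S_0)\longrightarrow M_0$$
with normal invariant $\tau^*x$. Its surgery obstruction is the image in $L_5(\Z[\pi])$ of the obstruction of $S^1\times S_0\to S^1\times D^4$. The latter is $\pm2\in L_5(\Z[\Z])$, so the image is zero by \eqref{Leq}. By surgery \cite{Wall}, the map $M_1\to M_0$ is normally bordant to a homotopy equivalence $h:M\to M_0$.

The stable bundle over $M_0$ occurring in this normal bordism differs from the normal bundle of $M_0$ by a bundle pulled back from $S^4$, so it is spin. Thus $[M]=[M_1]$ in $\Sp_5(K)$ for suitable spin structures. Attach $S^1\times D^4\times[0,1]$ to $M_1\times[0,1]$ along a neighborhood of the separating $S^1\times S^3$. The result is a bordism from $M_1$ to $M_0\sqcup(S^1\times S)$, built with handles of indices 4 and 5. The spin structure and the map to $K$ extend over it. Since $M_0$ bounds $B_0$, we get
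$$[M]=j_*[S^1\times S],\qquad s([S^1\times S])=\pm1.$$
By \eqref{bord} this class is not zero.

It remains to show that $h$ is homotopic to a homeomorphism. The image of $x$ in $\pi_4(G/\mathrm{Top})\cong\Z$ is twice a generator, and it lifts to the 3-connected cover of $G/\mathrm{Top}$. As $\pi_5(G/\mathrm{Top})=0$, maps from $M_0$ to this cover are classified by $H^4(M_0;\Z)\cong H_1(M_0;\Z)$. The class of our map is $\pm2a=0$. So the topological normal invariant of $h$ is trivial. By \eqref{Leq} every element of $L_6(\Z[\pi])$ comes from $L_6(\Z)$. Such elements act by connected sum with homotopy spheres, hence trivially on the topological structure set. The topological surgery exact sequence \cite{KS} now shows that $h$ is homotopic to a homeomorphism.
\end{proof}

\subsection{Morse functions with eight critical points}
In the next two lemmas $M$ is a closed smooth manifold with a homotopy equivalence $h:M\to M_0$. We put $\kappa=\kappa_0h$ and use it to identify $\pi_1(M)$ with $\pi$.

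\begin{lemma}\label{fibre}
If $M$ has a Morse function with fewer than ten critical points, then there is a smooth fibre bundle $p:M\to S^1$ inducing $\theta$ on fundamental groups.
\end{lemma}
\begin{proof}
The number of critical points is even, since $\chi(M)=0$. By the Morse inequalities the function has type $c^*$. After ordering the handles by index we have $M=U\cup_NU'$, where each of $U$, $U'$ is an orientable handlebody with one 0-handle, two 1-handles and one 2-handle. Both have fundamental group $\pi$.

1. We claim that $U$ is a $D^3$-bundle over $K$. The two 1-handles give a pair of generators of $\pi$, and any Nielsen move on this pair can be realized by sliding, reorienting or renumbering these handles. Euclid's algorithm, applied to the values of $\theta$, brings the pair to the form $(a^k,a^mb)$. The subgroup generated by this pair meets $\langle a\rangle$ in $\langle a^k\rangle$, so $k=\pm1$. Further moves give the pair $(a,b)$.

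By Proposition \ref{magnus}, the attaching circle of the 2-handle now represents a conjugate of $(bab^{-1}a)^{\pm1}$ in the free group $\pi_1(\#_2\,S^1\times S^3)$. Homotopic embedded circles in a 4-manifold are isotopic, so this circle is isotopic to the attaching circle of the 2-handle of $E$. It has two framings, since $\pi_1(SO(3))=\Z/2$. One of them gives $E$. The other gives the $D^3$-bundle obtained from $E$ by changing the clutching function over the 2-cell of $K$. This proves the claim, which applies equally to $U'$.

2. Compose the bundle projections with $K\to S^1=\R/\Z$. We get submersions $u:U\to S^1$ and $u':U'\to S^1$ which restrict to submersions of $N$ and are constant along the lines of the radial collars. After changing signs if necessary, both induce $\theta$. Their restrictions to $N$ are then homotopic, so $u'-u\equiv d\pmod\Z$ on $N$ for a smooth function $d:N\to\R$. Adding an integer, we may assume that $d>0$.

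Write $M=U\cup(N\times[0,1])\cup U'$. Choose a smooth function $\beta:[0,1]\to[0,1]$, equal to 0 near 0 and to 1 near 1, with $\beta'>0$ wherever $0<\beta<1$. Define $p=u$ on $U$, $p=u'$ on $U'$, and
$$p(y,t)=u(y)+\beta(t)\,d(y)\quad\text{on }N\times[0,1].$$
Where $0<\beta<1$ we have $\partial p/\partial t>0$. Elsewhere the restriction of $p$ to $N\times\{t\}$ is $u$ or $u'$. So $p$ is a submersion, and by Ehresmann's theorem it is a fibre bundle.
\end{proof}

\subsection{The obstruction to fibring}

\begin{lemma}\label{null}
If there is a smooth fibre bundle $p:M\to S^1$ inducing $\theta$, then $[M,\kappa]=0$ in $\Sp_5(K)$ for every spin structure on $M$.
\end{lemma}
\begin{proof}
Let $F$ be the fibre and $\psi$ the monodromy, so that $M=F\times[0,1]/(y,1)\sim(\psi(y),0)$. The infinite cyclic cover $F\times\R$ is homotopy equivalent to that of $M_0$. Hence $F\simeq S^1\times S^3$. The map $\psi$ preserves orientation because $M$ is orientable, and it acts as $-1$ on $H^1(F;\Z)$ because $bab^{-1}=a^{-1}$. So Lemma \ref{rohlin} applies to $F$.

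By the homotopy lifting property we may assume that $\kappa$ commutes with the projections to the base circle. It is then given by a homotopy $H:F\times[0,1]\to S^1$ from a map $\gamma$ to $\iota\gamma\psi$, where $\gamma$ represents a generator of $H^1(F;\Z)$. We arrange that $1\in S^1$ is a regular value of $\gamma$ and $H$, and that $\Sigma=\gamma^{-1}(1)$ is connected.

Since $\sign F=0$, there is a compact spin 5-manifold $Q$ with $\partial Q=F$ over which $\gamma$ extends to a map $\Gamma:Q\to S^1$. We take $1$ to be a regular value of $\Gamma$ too. Attach $Q\times[-\varepsilon,\varepsilon]$ to $M\times[0,1]$ along a neighborhood of a fibre in $M\times\{1\}$. This spin bordism shows that $[M,\kappa]=j_*[B]$, where
$$B=Q\cup(F\times[0,1])\cup_\psi(-Q)$$
is mapped to $S^1$ by $\Gamma$, $H$ and $\iota\Gamma$ on its three parts.

Put $Z=\Gamma^{-1}(1)$ and $Z_1=H^{-1}(1)$. The preimage of $1$ in $B$ consists of $Z_1$ and two copies of $Z$. For the second copy both the ambient orientation and the coorientation are reversed, so the two copies carry the same orientation. By Novikov additivity,
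\begin{equation}\label{sB}
16\,s([B])=2\sign Z+\sign Z_1.
\end{equation}

We check that $\sign Z_1=0$. Lift $H$ to a function $\tilde H:\tilde F\times[0,1]\to\R$, and put $\tilde\gamma=\tilde H(\cdot,0)$. The difference $\tilde H-\tilde\gamma$ is bounded. For a large regular value $T$ of $\tilde\gamma$, the set
$$\{(y,t):\ \tilde H(y,t)\geqslant0,\ \tilde\gamma(y)\leqslant T\}$$
is a compact 5-manifold with corners. Its boundary consists of a copy of $Z_1$, the product $\tilde\gamma^{-1}(T)\times[0,1]$, and two compact domains in $\tilde F$. These domains have zero intersection form, because $\tilde F\simeq S^3$. The product and the whole boundary have signature zero, and hence so does $Z_1$.

The manifold $Z$ is spin and bounds $\Sigma$ with the spin structure induced from $F$. By Lemma \ref{rohlin}, $\sign Z$ is divisible by 16. So $s([B])$ is even by \eqref{sB}, and $j_*[B]=0$ by \eqref{bord}.
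\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $M$ be the manifold of Lemma \ref{exotic}. By \eqref{type} we have $c^*\in\mathcal D(M_0)$, and by Theorem \ref{T3} we have $c^*\in\mathcal D(M)$. Theorem \ref{T2} then gives a gradient-like diffeomorphism of $M$, isotopic to the identity, whose non-wandering set consists of eight fixed points.

If $M$ had a Morse function with fewer than ten critical points, Lemmas \ref{fibre} and \ref{null} would give $[M,\kappa_0h]=0$ in $\Sp_5(K)$. This contradicts Lemma \ref{exotic}.
\end{proof}

\end{document}
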